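\documentclass[11pt,reqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lm}{Lemma}
\numberwithin{lm}{section}
\newtheorem*{tm*}{Theorem}
\newtheorem*{mtm}{Main Theorem}
\newtheorem*{cl*}{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}

\newcommand{\St}{\mathop{\mathrm{St}}\nolimits}
\newcommand{\Kt}{\mathop{\mathrm{K_2}}\nolimits}
\newcommand{\NK}{\mathop{\mathrm{NK_2}}\nolimits}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\Lt}{[t^{\pm1}]}
\newcommand{\up}[1]{{}^{#1}}

\renewcommand{\labelenumi}{\theenumi{\rm)}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Local--global principle and Horrocks theorem]{A local--global principle and the Horrocks theorem for $\Kt$ of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

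\begin{abstract}
We prove the local--global principle and the Horrocks theorem for the Steinberg groups of all irreducible root systems of rank at least $3$ over arbitrary commutative rings. It follows that the corresponding functors $\Kt$ are homotopy invariant on rings geometrically regular over a field or a Dedekind domain.
\end{abstract}

\maketitle

\section*{Introduction}

The solution of Serre's problem rests on two statements about projective modules over $R[t]$ (see~\cite{Lam}). Quillen's patching theorem allows one to localise $R$, and the theorem of Horrocks allows one to invert monic polynomials. In this paper we prove the $\Kt$-analogues of both for all Chevalley groups of rank at least $3$. Our starting point is the following result of~\cite{La}.

\begin{tm*}[Lavrenov]
Let $R$ be a commutative ring and $n\geq3$. An element of $\St(\mathsf C_n,R[t],tR[t])$ is trivial, or comes from $\St(\mathsf C_{n-1},R[t])$, as soon as it has the same property over $R_\m$ for all maximal ideals $\m$ of $R$.
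\end{tm*}

The assertion about triviality is also known for simply-laced systems of rank $\geq3$~\cite{Tu,Si1,LS1}, and Voronetsky~\cite{Vo} has developed localisation methods for all types. Less is known about the Horrocks theorem. Tulenbaev~\cite{Tu} proved it for $\mathsf A_n$, $n\geq4$, and Lavrenov and Sinchuk~\cite{LS2} for $\mathsf D_n$, $n\geq7$, with $2$ invertible. Sinchuk~\cite{Si2} generalised both results and, building on~\cite{LSV2}, obtained the following.

\begin{tm*}[Sinchuk]
Let $\Phi\neq\mathsf E_8$ be an irreducible simply-laced root system containing $\mathsf A_4$, and $R$ be a regular ring containing a field, or a Dedekind domain. Then $\Kt(\Phi,R[t_1,\ldots,t_n])=\Kt(\Phi,R)$.
\end{tm*}

See also~\cite{Bh}, where the Horrocks theorem is stated for domains with $\mathsf E_8$ included. In~\cite[\S1]{LSV2} homotopy invariance over regular rings containing a field is predicted for every $\Phi$ of rank $\geq3$. Our Main Theorem contains Lavrenov's theorem and confirms this prediction.

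\begin{mtm}
Let $\Phi$ be a reduced irreducible root system of rank $\geq3$, $R$ be any commutative ring, and $g\in\St(\Phi,R[t],tR[t])$. The following are equivalent, where $\m$ runs over all maximal ideals of $R$:
\begin{enumerate}
\item $g=1$;
\item $g$ is trivial in each $\St(\Phi,R_\m[t])$;
\item for each $\m$ there is a monic $f\in R_\m[t]$ such that $g$ is trivial in $\St(\Phi,R_\m[t]_f)$;
\item the image of $g$ in each $\St(\Phi,R_\m[t,t\inv])$ comes from $\St(\Phi,R_\m[t\inv])$.
\end{enumerate}
If $R$ is geometrically regular over a field or a Dedekind domain, they are also equivalent to
\begin{enumerate}
\setcounter{enumi}{4}
\item $g$ has trivial image in the Chevalley group over $R[t]$.
\end{enumerate}
Finally, for any $R$ and any closed subsystem $\Psi\subseteq\Phi$ without components of rank $1$, the element $g$ comes from $\St(\Psi,R[t])$ if and only if it comes from $\St(\Psi,R_\m[t])$ over each $R_\m$.
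\end{mtm}

Thus $\Kt(\Phi,R[t_1,\ldots,t_n])=\Kt(\Phi,R)$ for all regular rings containing a field, all Dedekind domains and all unramified regular local rings. To our knowledge, the criteria c)--e) are new for all non-simply-laced systems, including the symplectic ones, and for $\mathsf A_3$ and $\mathsf D_4$. Nothing is assumed about $2\in R$ or about residue fields. The bound on the rank is sharp: the implication b)$\Rightarrow$a) forces $\Kt$ to be central, which fails in rank $2$ (see~\cite{LS1,We}). We do not prove e)$\Rightarrow$a) for arbitrary regular rings; that would be the $\Kt$-analogue of the full Bass--Quillen conjecture.

Our main technical lemma adapts the root elimination method of~\cite{LSV1,Vo} to half-spaces of affine roots. It is used in place of the microweight automorphisms of~\cite{Tu,Si2}. The plan of proving the Horrocks theorem by constructing a suitable action is Tulenbaev's, and affine root systems enter this problem in~\cite{Si2}. Related presentations of Kac--Moody groups over local rings are studied in~\cite{MM,Co}.

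Section~1 fixes the notation for affine roots. In Section~2 we state the technical lemma and use it to define parahoric Steinberg groups. Section~3 contains the Horrocks theorem over local rings. The Main Theorem is deduced in Sections~4 and~5, and the technical lemma is proved in Section~6.

\section{Affine Steinberg groups}

Rings are commutative and unital. We fix $\Phi$ as in the Main Theorem, spanning a Euclidean space $V$, and usually omit it from the notation. Let $G$ be the simply connected Chevalley group scheme of type $\Phi$, and $T$ be its split maximal torus. We write $\up xy=xyx\inv$ and $[x,y]=\up xy\cdot y\inv$.

\begin{df}
The \emph{Steinberg group} $\St(R)$ has generators $x_a(r)$, $a\in\Phi$, $r\in R$, and relations
\begin{align}
&x_a(r)x_a(s)=x_a(r+s),\tag{S1}\\
&[x_a(r),x_b(s)]=\prod_{i,j>0}x_{ia+jb}(N_{abij}r^is^j)\quad\text{for }a\neq-b.\tag{S2}
\end{align}
\end{df}

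Since $\mathsf G_2$ does not occur, the product in S2 has at most two factors, and they commute. The image of $g\in\St(R)$ in $G(R)$ is called its \emph{matrix}, and $\Kt(R)$ consists of the elements with trivial matrix. The relative group $\St(R[t],tR[t])$ is the kernel of $g\mapsto g(0)$, and $\NK(R)$ is its intersection with $\Kt(R[t])$.

An \emph{affine root} $a=\alpha+n\delta$, where $\alpha\in\Phi$, $n\in\ZZ$, is the function $p\mapsto(\alpha,p)+n$ on $V$. Its \emph{gradient} is $\bar a=\alpha$. We put $x_a(r)=x_\alpha(rt^n)$. From now on Latin letters are used for affine roots.

\begin{df}
A set $\Sigma$ of affine roots is \emph{closed} if for $a,b\in\Sigma$ with $\bar a\neq-\bar b$ it contains all roots $ia+jb$ with positive integers $i,j$. The group $\St_\Sigma(R)$ is then given by generators $x_a(r)$, $a\in\Sigma$, $r\in R$, and relations S1 and S2 for $\bar a\neq-\bar b$. A closed set is \emph{unipotent} if its gradients lie in an open half-space.
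\end{df}

For unipotent $\Sigma$, every element of $\St_\Sigma(R)$ can be collected into a product $\prod x_a(r_a)$ in any prescribed order. Hence $\St_\Sigma(R)$ embeds into $G(R\Lt)$, and identities in it can be checked on matrices. In particular, if a closed set $\Sigma$ is stable under adding $\delta$, then the elements $x_a(\sum r_nt^n)=\prod x_{a+n\delta}(r_n)$ satisfy S1 and S2. For the same reason $\St_\Sigma(R)=\St(R\Lt)$ when $\Sigma$ consists of all affine roots.

The zero sets of affine roots, called walls, cut $V$ into open simplices. By a \emph{face} we always mean such a simplex of codimension at most $2$. Faces of codimension $0$ and $1$ are \emph{alcoves} and \emph{panels}. We write $F\leq F'$ if $F$ lies in the closure of $F'$, and put
$$\Delta_F=\{a\mid a>0\text{ on }F\},\qquad \Phi_F=\{a\mid a=0\text{ on }F\}.$$
For the fundamental alcove $C_0$, the set $\Delta_{C_0}$ consists of $\Phi^+$ and all $\alpha+n\delta$ with $n>0$. Let $V_F\neq V$ be the span of the gradients of $\Phi_F$. A root $a$ is \emph{transversal} to $F$ if $\bar a\notin V_F$. When $F$ is fixed, we choose a point of $F$ where all transversal roots take irrational values. The value of $a$ at this point is its \emph{height} $|a|$.

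\begin{df}
A \emph{splitting} of $b$ is a pair of affine roots $(b_1,b_2)$ such that $\bar b_1,\bar b_2$ form a base of a subsystem of type $\mathsf A_2$, or of type $\mathsf B_2$ with $\bar b_1$ long, and $b$ equals $b_1+b_2$ or $b_1+2b_2$.
\end{df}

A splitting expresses $x_b(s)$ through other root elements:
\begin{equation}\label{split}
[x_{b_1}(s),x_{b_2}(1)]=x_b(\pm s)\,x_e(\pm s),
\end{equation}
where $\{b,e\}=\{b_1+b_2,b_1+2b_2\}$ for $\mathsf B_2$, and the last factor is absent for $\mathsf A_2$.

\begin{lm}\label{transv}
Every root $b\in\Delta_F$ which is not transversal to $F$ has a splitting into transversal roots of $\Delta_F$.
\end{lm}
\begin{proof}
Suppose that $|b|\in\ZZ$. The roots not orthogonal to $\bar b$ span $V$, so $\bar b$ lies in a plane of type $\mathsf A_2$ or $\mathsf B_2$ meeting $V_F$ only in $\RR\bar b$. Unless $\bar b$ is a long root of $\mathsf B_2$, it is the sum of the two roots of a base, and we lift the first of them to $b_1$ with $0<|b_1|<1$. A long root $\bar b$ of $\mathsf B_2$ is a sum of two short ones. Their lifts have opposite heights modulo $\ZZ$, so some lift $b_2$ has $0<|b_2|<1/2$, and we take $b_1=b-2b_2$.

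If $|b|\notin\ZZ$, then $\Phi\cap V_F$ has type $\mathsf B_2$, the gradients of $\Phi_F$ are its long roots, $\bar b$ is short and $|b|\in1/2+\ZZ$. Embed this subsystem into $\mathsf B_3$ or $\mathsf C_3$ so that $V_F=\langle\eps_1,\eps_2\rangle$, and $\bar b=\eps_1$ or $\bar b=\eps_1+\eps_2$ respectively. The lifts of the two roots $\pm\eps_3$, respectively $\eps_1\pm\eps_3$, have opposite heights modulo $\ZZ$. Thus some lift $d$ has $0<|d|<1/2$, and $(b-d,d)$ is the required splitting.
\end{proof}

\begin{lm}\label{parallel}
Let $\Sigma$ be closed. Suppose that elements $x_a(r)$, $a\in\Sigma$, of some group satisfy {\rm S1}, and satisfy {\rm S2} for linearly independent gradients. If $b$ has a splitting in $\Sigma$ and $\bar a=\bar b$, then $x_a(r)$ commutes with $x_b(s)$.
\end{lm}
\begin{proof}
Use~\eqref{split}. The element $x_a(r)$ commutes with $x_{b_1}(s)$ and $x_e(\pm s)$. It also commutes with $x_{b_2}(1)$, unless $b=b_1+b_2$ in $\mathsf B_2$. In that case conjugation multiplies $x_{b_2}(1)$ by an element of $x_{a+b_2}(R)$. This element commutes with both entries of the commutator, which is therefore unchanged.
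\end{proof}

\begin{lm}\label{glue}
Attach a set $Y_C$ to every alcove $C$, and mutually inverse bijections $Y_C\leftrightarrow Y_{C'}$ to every pair of adjacent alcoves. If their composition around each face of codimension $2$ is the identity, they identify all $Y_C$ with a single set $Y$. Suppose also that $\St_{\Delta_C}(R)$ acts on $Y_C$, and that the bijections across each panel $F$ commute with $x_a(r)$ for $a\in\Delta_F$. Then these actions come from an action of $\St(R\Lt)$ on $Y$.
\end{lm}
\begin{proof}
The first claim holds since $V$ is simply connected. The alcoves on which $a>0$ are connected by galleries, so the action of $x_a(r)$ on $Y$ is well defined. Any two roots with non-opposite gradients are positive on a common alcove, which gives S1 and S2.
\end{proof}

\section{Parahoric Steinberg groups}

The following is our main technical lemma. Its proof, in Section~6, depends only on Section~1.

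\begin{lm}[Root elimination]\label{key}
Let $R$ be any ring, $F$ be a panel of an alcove $C$, and $\Delta_C=\Delta_F\cup\{a_0\}$. Then $\St_{\Delta_C}(R)=\St_{\Delta_F}(R)\rtimes x_{a_0}(R)$.
\end{lm}

\begin{df}
For a face $F$, let $U_F=U_F(R)$ be the image of $\St_{\Delta_F}(R)$ in $\St_{\Delta_C}(R)$, where $C\geq F$ is an alcove. Let $L_F\leq G(R\Lt)$ be generated by $T(R)$ and all $x_a(R)$, $a\in\Phi_F$. Let $N_F\leq L_F$ be generated by $T(R)$ and all $w_a=x_a(1)x_{-a}(-1)x_a(1)$, $a\in\Phi_F$.
\end{df}

By Lemma~\ref{key}, the kernel of $\St_{\Delta_F}(R)\to\St_{\Delta_C}(R)$ is the same for two adjacent alcoves $C\geq F$. So $U_F$ does not depend on $C$. The group $N_F$ acts on $V$ through the Weyl group $W_F=N_F/T(R)$ of $\Phi_F$.

\begin{lm}\label{levi}
The group $U_F$ is generated by the transversal root elements. The group $L_F$ acts on it, on these generators by the same formulae as in $G(R\Lt)$. Put $P_F=U_F\rtimes L_F$. Then $\up nx_b(R)=x_{nb}(R)$ for $n\in N_F$ and $b\in\Delta_F\cup\Phi_F$. For $F\leq F'$ there is an embedding $P_{F'}\leq P_F$ preserving $T(R)$ and the root elements.
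\end{lm}
\begin{proof}
Generation follows from Lemma~\ref{transv}. The torus acts by rescaling. For $a\in\Phi_F$, the element $x_a(r)$ acts by conjugation in $U_C$, where $C\geq F$ and $a\in\Delta_C$. A transversal root $b$ belongs to the unipotent set $\{e\in\Delta_F\mid\bar e\in V_F+\RR_{>0}\bar b\}$. The group of this set is preserved by our automorphisms, and they act on it as their matrices do. Hence a word in the generators of $L_F$ with trivial matrix acts trivially on $U_F$.

The formula for $\up nx_b(R)$ is now clear if $b$ is transversal or lies in $\Phi_F$, and follows from~\eqref{split} otherwise. Finally, killing the roots of $\Delta_F$ retracts $U_C$ onto $\St_{\Phi_F\cap\Delta_C}(R)$. Thus $U_{F'}=U_F\rtimes\St_{\Phi_F\cap\Delta_{F'}}(R)$, which gives the embedding.
\end{proof}

The symmetry $t\mapsto t\inv$ gives in the same way groups $U_F^-$ and $P_F^-=U_F^-\rtimes L_F$ associated with $-\Delta_F$.

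\begin{lm}\label{onto}
The image of $U_{C_0}$ in $\St(R[t])$ contains $\St(R[t],tR[t])$.
\end{lm}
\begin{proof}
Let $N$ be the intersection of these two subgroups. Let $F\leq C_0$ be the panel on which a simple root $\alpha\in\Phi$ vanishes. Since $U_{C_0}=U_F\,x_\alpha(R)$, evaluation of matrices at $t=0$ shows that $N$ lies in the image of $U_F$. This image is generated by transversal root elements, so it is normalised by $x_{\pm\alpha}(R)$, and hence so is $N$. Thus $N$ is normalised by $\St(R)$. It contains all $x_\beta(tR[t])$, and their $\St(R)$-conjugates generate $\St(R[t],tR[t])$.
\end{proof}

Over a field $k$ the subgroups $x_a(k)$ and $T(k)$ form a root group datum in $G(k\Lt)$. We need the following standard consequences, see~\cite[Chapters~6 and~8]{AB}. The set $\mathcal B(k)=G(k\Lt)/P^-_{C_0}(k)$ is the set of chambers of a building. Its standard apartment consists of the points $o_D$, indexed by the alcoves $D$, with stabilisers $P^-_D(k)$.
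\begin{itemize}
\item[(B1)] The groups $P_F(k)$ and $P_F^-(k)$ embed into $G(k\Lt)$.
\item[(B2)] Every $P_F(k)$-orbit in $\mathcal B(k)$ contains some $o_D$, and $D$ is unique up to $W_F$.
\item[(B3)] The stabiliser of $o_D$ in $P_F(k)$ is generated by $T(k)$ and the $x_a(k)$ with $a\in(\Delta_F\cup\Phi_F)\cap-\Delta_D$.
\item[(B4)] A morphism from a connected chamber system to $\mathcal B(k)$ is bijective if it maps each residue of rank $\leq2$ bijectively onto a residue of the same type.
\end{itemize}
Here B1 follows from the Levi decomposition and the theorem of Tits~\cite{Ti} that the subgroup generated by the positive root groups is the amalgam of the unipotent groups of the sets $\Delta_{C_0}\cap-\Delta_D$. Statement B4 is~\cite[Theorem~4.3]{Ro}.

\section{Horrocks theorem}

In this section $R$ is a local ring with maximal ideal $\m$ and residue field $k$. Our aim is to construct a $\St(R\Lt)$-set on which $U_{C_0}$ has a free orbit.

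For a group $H$ mapping to $G(R\Lt)$, denote by $H(\m)$ the kernel of $H\to G(k\Lt)$. By B1 we have $P_F(\m)=U_F(\m)\rtimes L_F(\m)$, and for an alcove $C$ the group $U_C(\m)$ is the normal closure of the $x_a(\m)$, $a\in\Delta_C$. The group $L_F$ is the group of $R$-points of a split reductive group with root system $\Phi_F$. Its big cell is open, so for any alcove $C\geq F$ there is a unique factorisation
\begin{equation}\label{gauss}
L_F(\m)=\prod_{a\in\Phi_F\cap\Delta_C}x_a(\m)\cdot T(\m)\cdot\prod_{a\in\Phi_F\cap\Delta_C}x_{-a}(\m).
\end{equation}
In particular, $P_F(\m)$ is generated by the $P_C(\m)$ with $C\geq F$. If alcoves $C$ and $C'$ share a panel $F$ and $a\in\Delta_C\setminus\Delta_{C'}$, then
\begin{equation}\label{step}
P_C(\m)=U_F(\m)\,T(\m)\,x_a(\m),\qquad U_F(\m)\,T(\m)\leq P_{C'}(\m).
\end{equation}

\begin{df}
Let $\Omega_F$ be the quotient of $P_F(\m)\times P_F^-(\m)$ by the relation $(pl,q)\sim(p,lq)$, $l\in L_F(\m)$. For $p'\in P_F(\m)$, $q'\in P^-_F(\m)$ and $l\in L_F$ put
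$$\lambda(p')[p,q]=[p'p,q],\quad\rho(q')[p,q]=[p,q{q'}\inv],\quad\kappa(l)[p,q]=[\up lp,\up lq].$$
\end{df}

For $F\leq F'$ the natural map $\Omega_{F'}\to\Omega_F$ respects these operators, and it is bijective by~\eqref{gauss}. So Lemma~\ref{glue} identifies all $\Omega_F$ with one set $\Omega$. Any two panels of a wall are joined by a chain of panels of this wall in which neighbours share a face of codimension $2$. It follows that $\kappa(x_a(r))$ does not depend on the face used to define it. The same is true of $\lambda(x_a(s))$ and $\rho(x_a(s))$, $s\in\m$, and of the operators coming from $T$. Note that $\kappa(l)=\lambda(l)\rho(l)$ for $l\in L_F(\m)$.

\begin{lm}\label{olist}
The operators $\kappa$ extend to actions of $\St(R\Lt)$, $P_F$ and $P_F^-$ on $\Omega$. For all faces $F,F'$ and alcoves $D$ one has
\begin{align}
&\up{\kappa(g)}\lambda(p)=\lambda(\up gp)&&\text{for }g\in P_F,\ p\in P_F(\m),\tag{O1}\\
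&\up{\kappa(g)}\rho(q)=\rho(\up gq)&&\text{for }g\in P^-_F,\ q\in P^-_F(\m),\tag{O2}\\
&[\lambda(p),\rho(q)]=1&&\text{for }p\in P_F(\m),\ q\in P^-_{F'}(\m),\tag{O3}\\
&\up{\kappa(n)}\rho(P_D^-(\m))=\rho(P^-_{nD}(\m))&&\text{for }n\in N_F.\tag{O4}
\end{align}
\end{lm}
\begin{proof}
Consider the double ring $R'=\{(r,r')\in R\times R\mid r-r'\in\m\}$, and let $x_a(r,r')$ act on $\Omega$ as $\lambda(x_a(r-r'))\kappa(x_a(r'))$. Two roots with independent gradients vanish on a common face $F$. The group of pairs $(l,l')\in L_F\times L_F$ congruent modulo $\m$ acts on $\Omega_F$ by $\lambda(l{l'}\inv)\kappa(l')$, so S1 and S2 hold for such roots. By Lemma~\ref{parallel} we get an action of $\St(R'\Lt)$. In it $x_a(r,r)$, $x_a(s,0)$ and $x_a(0,s)$ act as $\kappa(x_a(r))$, $\lambda(x_a(s))$ and $\rho(x_a(s))$. The diagonal defines $\kappa$ on $\St(R\Lt)$, and hence on $U_F$ and $U_F^-$. Compatibility with $\kappa(L_F)$ is checked on transversal generators.

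For O1 the case $g\in L_F$ is clear. So it suffices to treat $g=x_b(r)$ and $p\in P_C(\m)$, where $C$ is an alcove and $b\in\Delta_C$. We use induction on the length of a shortest gallery from $C$ to an alcove where $b<0$. If the length is $1$, then $b$ vanishes on a panel $F$ of $C$, and $g\in L_F$. Otherwise let $C'$ be the next alcove of the gallery, and use~\eqref{step}. For $p\in U_F(\m)T(\m)$ the induction hypothesis applies. The roots $a$ and $b$ are both positive on $C$ and both negative at the end of the gallery, so $\bar a\neq-\bar b$. Thus for $p\in x_a(\m)$ the claim is S2 in $\St(R'\Lt)$. Relation O2 is symmetric.

The operators $\lambda(x_a(s))$ and $\rho(x_b(s'))$ always commute. Indeed, for $\bar a=\bar b$ this is S2, and otherwise there is an alcove on which $a>0>b$. By~\eqref{step}, for any two alcoves $C$ and $C'$ the group $\lambda(P_C(\m))$ lies in the group generated by $\lambda(P_{C'}(\m))$ and all $\lambda(x_a(\m))$. Taking $C'$ on which $b<0$, we see that $\lambda(P_C(\m))$ commutes with $\rho(x_b(\m))$. Similarly, every $\rho(q)$ lies in the group generated by $\rho(P_C^-(\m))$ and all $\rho(x_b(\m))$. This proves O3.

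The group $P_D^-(\m)$ is generated by $T(\m)$ and the $U_D^-$-conjugates of the $x_b(\m)$, $b\in-\Delta_D$. So O4 follows from O2 and the usual identity $\up{w_a}x_b(r)=x_{w_ab}(\pm r)$ in $\St(R'\Lt)$.
\end{proof}

\begin{lm}\label{set}
There is a set $X$ with a point $o$, and actions of $\St(R\Lt)$ and of all $P_F$ on $X$ which agree on root elements and on $T(R)$, such that
\begin{enumerate}
\item the stabiliser of $o$ in $U_{C_0}$ is trivial;
\item $o$ is fixed by $T(R)$ and by all $x_a(R)$ with $a\in-\Delta_{C_0}$.
\end{enumerate}
\end{lm}
\begin{proof}
We construct $X$ as a set over $\mathcal B(k)$. Its fibre over $o_D$ will be the set $Z_D$ of $\rho(P_D^-(\m))$-orbits in $\Omega$. Computing in $\Omega_D$, we see that $\lambda(U_D(\m))$ acts on $Z_D$ simply transitively.

Fix a face $F$. The set $(\Delta_F\cup\Phi_F)\cap-\Delta_D$ is unipotent. Let $U_{F,D}\leq P_F$ be its group, and put
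$$Q(D,D')=\{nu\mid n\in N_F,\ nD=D',\ u\in U_{F,D}\}.$$
By Lemma~\ref{levi} these sets form a groupoid, and $Q(D,D)=T(R)U_{F,D}$.

Call $p\in P_F$ an \emph{arrow} from $D$ to $D'$ if its reduction sends $o_D$ to $o_{D'}$. By B2 and B3, an arrow can be written as $p=p_0q$ with $p_0\in P_F(\m)$ and $q\in Q(D,D')$. By O2--O4, the operator $\lambda(p_0)\kappa(q)$ induces a bijection $Z_D\to Z_{D'}$.

This bijection depends only on $p$. Indeed, any other factorisation has the form $p=(p_0v\inv)(vq)$, where $v\in Q(D',D')$ has trivial reduction. Such a $v$ is a product of elements of $T(\m)$ and of $x_a(\m)$, $a\in(\Delta_F\cup\Phi_F)\cap-\Delta_{D'}$. On each factor $\kappa=\lambda\rho$, so $\lambda(v)\inv\kappa(v)\in\rho(P^-_{D'}(\m))$ by O3, and this operator is trivial on $Z_{D'}$. By O1, products of arrows act as compositions.

Let $X_F$ be the quotient of $P_F\times\bigsqcup_DZ_D$ by the relation $(p'p,z)\sim(p',pz)$, where $z\in Z_D$ and $p$ is an arrow starting at $D$. The group $P_F$ acts on $X_F$ from the left. The map $X_F\to\mathcal B(k)$ sending $[p,z]$ to $p\,o_D$ is surjective by B2, and $z\mapsto[p,z]$ identifies $Z_D$ with its fibre over $p\,o_D$. For $F\leq F'$ an arrow in $P_{F'}$ acts in the same way when regarded as an arrow in $P_F$. So we get a map $X_{F'}\to X_F$ over $\mathcal B(k)$, which is bijective on all fibres. Lemma~\ref{glue} now produces $X$ with its actions.

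Let $z_0\in Z_{C_0}$ be the orbit of $[1,1]\in\Omega$, and put $o=[1,z_0]$. An element of $U_{C_0}$ fixing $o$ lies in $U_{C_0}(\m)$ by B3, and it fixes $z_0$, so it is trivial. For $a\in-\Delta_{C_0}$ take a panel $F$ on which $a$ vanishes. Then $x_a(R)$ and $T(R)$ lie in $Q(C_0,C_0)\cap L_F$. They act by $\kappa$, and therefore fix $o$.
\end{proof}

\begin{lm}[Horrocks theorem]\label{horrocks}
If $g\in\St(R[t],tR[t])$ and $g'\in\St(R[t\inv])$ have the same image in $\St(R\Lt)$, then $g=1$.
\end{lm}
\begin{proof}
The common matrix of $g$ and $g'$ is constant, and hence trivial. So $g'=g_1g_0$ with $g_1\in\St(R[t\inv],t\inv R[t\inv])$ and $g_0\in\Kt(R)$. For a local ring, $\Kt(R)$ is generated by Steinberg symbols~\cite[Theorem~2.13]{St}. A symbol is a word in $x_{\pm\alpha}(R)$ with trivial matrix. It is trivial in $L_F$ for a panel $F$ on which $\alpha$ vanishes, so $g_0$ acts trivially on $X$. By the symmetric version of Lemma~\ref{onto}, the element $g_1$ comes from $U^-_{C_0}$ and fixes $o$. Thus a preimage of $g$ in $U_{C_0}$ fixes $o$, and is trivial.
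\end{proof}

The next lemma should be compared with the presentation of Kac--Moody groups over valuation rings due to Marquis and M\"uhlherr~\cite{MM}.

\begin{lm}\label{valuation}
If $R$ is a valuation ring, possibly a field, then $\NK(R)=1$.
\end{lm}
\begin{proof}
Let $K$ be the fraction field of $R$. Let $\Gamma\leq\mathrm{Sym}(X)\times G(R\Lt)$ be generated by the images of $\St(R\Lt)$ and $T(R)$. For $F\leq C_0$, let $\Gamma_F\leq\Gamma$ be the image of $P_F^-$. The groups $\Gamma_F$ of the panels of $C_0$ contain $w_a$ for all simple affine roots $a$, so they generate $\Gamma$. They make $\Gamma/\Gamma_{C_0}$ a connected chamber system, whose residues of rank $\leq2$ are the translates of the sets $\Gamma_F/\Gamma_{C_0}$. This system maps to $\mathcal B(K)$.

Let $B_F\leq L_F$ be the Borel subgroup with roots $\Phi_F\cap-\Delta_{C_0}$, and consider the maps
$$L_F(R)/B_F(R)\to\Gamma_F/\Gamma_{C_0}\to L_F(K)/B_F(K).$$
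The last set is a residue of $\mathcal B(K)$. The first map is surjective, and the composition is bijective because flag schemes are proper. So the second map is bijective, and $\Gamma/\Gamma_{C_0}=\mathcal B(K)$ by B4. Hence each element of $\Gamma$ with trivial matrix lies in $\Gamma_{C_0}$ and fixes $o$. Apply this to a preimage in $U_{C_0}$ of an element of $\NK(R)$.
\end{proof}

\section{Local--global principle}

Now $R$ is again arbitrary. We begin with an excision property. For simply-laced $\Phi$ such statements are proved in~\cite{Tu,LSV2}, and we borrow from there the idea of acting on a contracted product.

\begin{lm}[Excision]\label{excision}
Let $\iota\colon R\to S$ be a ring homomorphism and $h\in R$. Assume that $R/hR\to S/hS$ is bijective, and that the annihilator of $h$ in $R$ maps onto its annihilator in $S$. Then the kernel of $\St(R)\to\St(R_h)$ maps onto the kernel of $\St(S)\to\St(S_h)$.
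\end{lm}
\begin{proof}
Let $A$ be $R$ or $S$, and let $F$ be an alcove or a panel. Denote by $U_F^h(A)$ the quotient of $U_F(A)$ by the relations $x_b((t-h)p)=1$, where $b\in\Delta_F$, $p\in A[t]$. The substitution $t=h$ maps $U_F^h(R)$ to $\St(R_h)$. Consider the contracted product
$$Y_F=U_F^h(S)\times^{U_F^h(R)}\St(R_h).$$

Let $F$ be a panel of $C$ and $\Delta_C=\Delta_F\cup\{a\}$. By Lemma~\ref{transv} and~\eqref{split}, the relations with transversal $b$ suffice to define $U_F^h(A)$. So by S2 the action of $x_a(A)$ descends to $U_F^h(A)$. The elements $x_{a+\delta}(-s)x_a(hs)$ form a central subgroup of $U_F^h(A)\rtimes x_a(A)$, as one checks on the transversal generators. By Lemma~\ref{key}, the quotient by this subgroup is $U_C^h(A)$.

We claim that $Y_F\to Y_C$ is bijective. It suffices to prove this for the map
$$U_F^h(S)\times^{U_F^h(R)}U_C^h(R)\to U_C^h(S).$$
It is surjective since $S=\iota(R)+hS$. For injectivity, right translation reduces us to the case where $[u,x_a(r)]$ and $[u',1]$ have the same image. Then $\iota(r)=hs$ and $u=u'x_{a+\delta}(-s)$ for some $s\in S$. Our assumptions give $r_0\in R$ with $r=hr_0$ and $\iota(r_0)=s$. Therefore $[u,x_a(r)]=[u,x_{a+\delta}(r_0)]=[u',1]$.

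Let $F\leq C$ have codimension $2$. The image of $U_F(S)$ in $U_C^h(S)$ is normal, and it contains $x_a(hs)=x_{a+\delta}(s)$ for $a\in\Phi_F\cap\Delta_C$. So every element of $Y_C$ has the form $[u,v]$, where $u$ is a word in the $x_b(S)$, $b\in\Delta_F$. The bijections around $F$ preserve such an expression. Thus Lemma~\ref{glue} gives an action of $\St(S\Lt)$ on a set $Y$. All $x_b((t-h)s)$ act trivially, so this is an action of $\St(S_h)$. For $w\in\St(R)$ we have $\iota(w)[1,v]=[1,w_hv]$, where $w_h$ is the image of $w$ in $\St(R_h)$.

Now let $g\in\St(S)$ be trivial in $\St(S_h)$. Write $g=g_1\iota(w)$, where $w\in\St(R)$ and $g_1$ lies in the normal closure of the $x_\alpha(hS)$. By Lemma~\ref{onto}, $g_1$ is the value at $t=h$ of some $u\in U^h_{C_0}(S)$. In $Y_{C_0}$ we get $[1,1]=g[1,1]=[u,w_h]$. Hence $u=\iota(u_0)$ for some $u_0\in U_{C_0}^h(R)$ whose image in $\St(R_h)$ is $w_h\inv$. The element $u_0(h)w\in\St(R)$ is the required preimage of $g$.
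\end{proof}

Let $\Psi$ be as in the Main Theorem, and denote by $I(R)$ the image of $\St(\Psi,R)$ in $\St(R)$. We allow $\Psi=\varnothing$, in which case $I(R)=1$.

\begin{lm}\label{dilation}
Let $g\in\St(R[t],tR[t])$ and $h\in R$. If $g_h\in I(R_h[t])$, then $g(h^Nt)\in I(R[t])$ for some $N$.
\end{lm}
\begin{proof}
First let $g_h=1$. As in~\cite{Tu,La}, consider $S=R\ltimes tR_h[t]$, the direct limit of copies of $R[t]$ along $t\mapsto ht$. We have $S_h=R_h[t]$, and Lemma~\ref{excision} applies to $R\to S$. So the image of $g$ in $\St(S)$ comes from $\St(R)$. It is trivial, because $S$ retracts onto $R$ and $g(0)=1$. Hence $g(h^Nt)=1$ for some $N$.

In general $g_h$ is a product of elements $\up vx_\beta(tp)$ with $v\in I(R_h)$, $\beta\in\Psi$, $p\in R_h[t]$. Given $v$ and $M$, for large $N$ the set $\up vx_\beta(h^NR[t])$ lies in the group generated by the $x_\gamma(h^MR[t])$, $\gamma\in\Psi$. Indeed, by induction we may take $v=x_\gamma(r)$. If $\gamma\neq-\beta$, use S2. Otherwise first use a splitting of $\beta$ in $\Psi$ to pass to other roots, with all arguments divisible by a high power of $h$.

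Thus for large $N$ the element $g_h(h^Nt)$ is the image of some $g'\in I(R[t])$. Replacing $g'$ by $g'g'(0)\inv$, we may assume that $g'(0)=1$. Apply the first case to $g(h^Nt){g'}\inv$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, except for {\rm e)}]
We use Quillen's argument. Suppose that $g_\m\in I(R_\m[t])$ for all $\m$. The elements $r\in R$ such that
$$g((x+ry)t)\,g(xt)\inv\in I(R[x,y,t])$$
form an ideal. For each $\m$ there is $h\notin\m$ with $g_h\in I(R_h[t])$. By Lemma~\ref{dilation}, applied over $R[x,t]$ in the variable $y$, our ideal contains a power of $h$. So it contains $1$, and setting $x=0$, $y=1$ gives $g\in I(R[t])$. This proves the last assertion of the theorem and, for $\Psi=\varnothing$, the implication b)$\Rightarrow$a).

The implications a)$\Rightarrow$b)$\Rightarrow$c) are obvious, and d)$\Rightarrow$b) is Lemma~\ref{horrocks}. For c)$\Rightarrow$d), apply Lemma~\ref{excision} to $R_\m[t\inv]\to R_\m\Lt$ and $h=t^{-\deg f}f$. This is allowed because $h$ is not a zero divisor and $t\inv$ is invertible modulo $h$.
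\end{proof}

\begin{cl*}
For any ring $R$, the groups $\St(R[t])$ and $\St(R[t\inv])$ embed into $\St(R\Lt)$ and intersect there in $\St(R)$. For any monic $f\in R[t]$, the map $\St(R[t])\to\St(R[t]_f)$ is injective.
\end{cl*}
\begin{proof}
Let $g\in\St(R[t])$ and $g'\in\St(R[t\inv])$ have the same image. Then $g\,g(0)\inv$ satisfies d), so $g$ is constant. By symmetry $g'$ is constant, and setting $t=1$ gives $g=g'$. This proves the first claim. If $g$ is trivial in $\St(R[t]_f)$, Lemma~\ref{excision} provides such a $g'$ which is trivial in $\St(R[t\inv]_h)$, where $h=t^{-\deg f}f$. Setting $t\inv=0$ gives $g=g'=1$.
\end{proof}

\section{Regular rings}

The implication e)$\Rightarrow$a) says that $\NK(R)=1$. We deduce it from Lemma~\ref{valuation} by the method of Quillen, Lindel and Popescu; compare~\cite{Sta} for $\mathrm K_1$. The first lemma is an analogue of Roitman's converse to patching (see~\cite{Lam}).

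\begin{lm}\label{roitman}
If $A$ is a domain and $\NK(A)=1$, then $\NK(B)=1$ for every localisation $B$ of $A$.
\end{lm}
\begin{proof}
By Lemma~\ref{onto}, any $g\in\NK(B)$ is a word in the $x_a(B)$, $a\in\Delta_{C_0}$. Let $s\in A$ be a common denominator of its arguments, invertible in $B$. Let $\nu(a)$ be the sum of the coefficients of $a$ in the simple affine roots. The automorphism $x_a(r)\mapsto x_a(s^{\nu(a)}r)$ of $\St(B[t])$ preserves $\NK(B)$, and it sends $g$ to the image of some $g'\in\St(A[t])$. Since $A\subseteq B$, we have $g'\in\Kt(A[t])=\Kt(A)$. So $g$ is constant, and $g=1$.
\end{proof}

The second lemma is a form of Lindel's lemma~\cite{Li}.

\begin{lm}\label{lindel}
Let $R$ be a local ring of a smooth algebra over a field or a Dedekind domain $A$. There is a local ring $B$ of a polynomial ring over a field or a discrete valuation ring, and a local embedding $B\subseteq R$, such that $B/hB=R/hR$ for some non-invertible $h\in B$.
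\end{lm}
\begin{proof}
We may assume that $A\to R$ is a local homomorphism. Let $\pi$ generate the maximal ideal of $A$, and let $k\subseteq k'$ be the residue fields. Choose \'etale coordinates $x_1,\ldots,x_d\in R$. The residues of some of them form a transcendence basis of $k'/k$. Adjoining these coordinates to $A$ and localising at $(\pi)$, we may assume that $k'/k$ is finite. If now $d=0$, take $B=R$ and $h=0$. Otherwise we change the coordinates so that their residues generate $k'$.

If $k'=k(\theta)$ is separable over $k$, let $f$ be a monic lift of the minimal polynomial of $\theta$. Take a lift $x_1$ of $\theta$ and elements $x_2,\ldots,x_d$ such that $f(x_1),x_2,\ldots,x_d$ is a regular system of parameters of $R/\pi R$. If $k'/k$ is inseparable, then $k$ is infinite of characteristic $p$. Let $\theta$ generate the separable closure of $k$ in $k'$. Then $k'=k(\theta^p,\bar x_1,\ldots,\bar x_d)$, and $k(\bar x_1+\mu\theta^p)=k(\bar x_1,\theta^p)$ for some $\mu\in k$ by the primitive element theorem. Lift $\mu$ to $A$ and $\theta$ to $R$, and add $\mu\theta^p$ to $x_1$. This does not change $dx_1$ modulo $\pi$.

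In both cases $R$ is essentially \'etale over a local ring $B$ of $A[x_1,\ldots,x_d]$ with the same residue field. So $R$ is the localisation of some $B[y]/(q)$ at $(\m_B,y)$, where $q(0)\in\m_B$ and $q'(0)\notin\m_B$. Take $h=q(0)$.
\end{proof}

\begin{proof}[Proof of {\rm e)}$\Rightarrow${\rm a)}]
Let $A$ be a field or a Dedekind domain. We first show that $\Kt(A[t_1,\ldots,t_n])=\Kt(A)$, by induction on $n$. For $n=1$ use Lemma~\ref{valuation} and b)$\Rightarrow$a). The localisation of $A[t_1]$ at all monic polynomials is again a field or a Dedekind domain~\cite[Chapter~IV]{Lam}. So, by induction, any $g\in\Kt(A[t_1,\ldots,t_n])$ agrees with $g(t_1,0,\ldots,0)$ after inverting a monic polynomial in $t_1$. By the Corollary in Section~4 these two elements are equal, and the case $n=1$ finishes the step.

Next, let $R$ be a local ring of a smooth $A$-algebra. We prove that $\NK(R)=1$ by induction on $\dim R$. Take $B$ and $h$ from Lemma~\ref{lindel}. Then $\NK(B)=1$ by the previous paragraph and Lemma~\ref{roitman}, so we may assume that $h\neq0$. The local rings of $R_h$ have smaller dimension, and hence $\NK(R_h)=1$ by b)$\Rightarrow$a). By Lemma~\ref{excision} for $B[t]\to R[t]$, any $g\in\NK(R)$ comes from an element of $\St(B[t])$ which is trivial over $B_h[t]$. As $B$ is a domain, this element lies in $\Kt(B[t])=\Kt(B)$. Thus $g$ is constant, and $g=1$.

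By b)$\Rightarrow$a), $\NK$ is trivial on all smooth $A$-algebras. It commutes with filtered colimits, and by Popescu's theorem~\cite{Po} every geometrically regular $A$-algebra is a filtered colimit of smooth ones.
\end{proof}

\section{Root elimination}

It remains to prove Lemma~\ref{key}. Put $\Sigma=\Delta_F$ and $\omega=-\bar a_0$. Roots with gradient $\pm\omega$ have integer heights, and all other roots have irrational heights. In this section $a$ always denotes a root of $\Sigma$ with $\bar a=\omega$, so that $|a|\geq1$.

\begin{df}
A pair $b,c\in\Sigma$ is \emph{critical} if $\bar b$ and $\bar c$ are linearly independent and $\omega\in\RR_{>0}\bar b+\RR_{>0}\bar c$. Its \emph{plane} is the span of $\bar b$ and $\bar c$. Let $H$ be the group with generators $x_b(s)$, $b\in\Sigma$, $\bar b\neq\omega$, subject to S1, and to S2 for the non-critical pairs with non-opposite gradients.
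\end{df}

For a pair $b,c$ occurring in these relations, the cone spanned by $\bar b$, $\bar c$ and $-\omega$ contains no line. The roots of $\Sigma$ with gradients in this cone form a unipotent set all of whose relations hold in $H$. Its group is normalised by the matrices $x_{a_0}(r)$. Hence $x_{a_0}(R)$ acts on $H$ by the formulae S2. If we show that
\begin{equation}\label{iso}
H\to\St_\Sigma(R)\ \text{ is an isomorphism,}
\end{equation}
then $\St_\Sigma(R)\rtimes x_{a_0}(R)$ has the presentation defining $\St_{\Delta_C}(R)$, and Lemma~\ref{key} follows. So we have to construct the missing elements $x_a(s)$ in $H$ and check the missing relations.

Up to order, there are five types of critical pairs:
$$
\begin{array}{llll}
\text{I}&\mathsf A_2,&&\bar b+\bar c=\omega;\\
\text{II}&\mathsf B_2,\ \omega\text{ long},&\bar b,\bar c\text{ short},&\bar b+\bar c=\omega;\\
\text{III}&\mathsf B_2,\ \omega\text{ long},&\bar b\text{ short},\ \bar c\text{ long},&2\bar b+\bar c=\omega;\\
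\text{IV}&\mathsf B_2,\ \omega\text{ short},&\bar b,\bar c\text{ long},&\bar b+\bar c=2\omega;\\
\text{V}&\mathsf B_2,\ \omega\text{ short},&\bar b\text{ long},\ \bar c\text{ short},&\bar b+\bar c=\omega.
\end{array}
$$
For such a pair define $y(b,c;s,s')\in H$ by
$$\up{x_c(s')}x_b(s)=x_b(s)\cdot\xi\cdot y(b,c;s,s').$$
Here $\xi$ is the factor with gradient different from $\omega$ prescribed by S2. It is $x_{b+c}(\pm ss')$ in type III, $x_{b+2c}(\pm s{s'}^2)$ in type V, and $1$ otherwise. Signs below depend only on the roots.

Let $y\in H$ have matrix $x_a(r)$. We say that $y$ \emph{acts correctly} on a root $e\in\Sigma$, $\bar e\neq\pm\omega$, if conjugation of $x_e(R)$ by $y$ is given by the formula S2 for $x_a(r)$.

\begin{lm}\label{outside}
The element $y(b,c;s,s')$ acts correctly on every root whose gradient lies outside the plane $\Pi$ of $b,c$. Consequently, an element which has this form for two different planes acts correctly on all roots.
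\end{lm}
\begin{proof}
Let $\bar e\notin\Pi$. The roots of $\Sigma$ with gradients in $\Pi+\RR_{>0}\bar e$ form a unipotent set without critical pairs, so its group embeds into $H$. None of these roots forms a critical pair with a root whose gradient lies in $\Pi$. Thus each letter of the word $y(b,c;s,s')$ normalises this group and acts on it as its matrix does. Two different planes meet in $\RR\omega$, which gives the second claim.
\end{proof}

We shall use the following notation twice. Consider a subsystem $\mathsf C_3$ in which $\omega=\eps_1+\eps_2$, and a root $b\in\Sigma$ with gradient $2\eps_1$ or $2\eps_2$. Among the roots with gradient $\pm2\eps_3$ whose coefficient of $\delta$ has the same parity as that of $b$, let $d_b$ have the least positive height. Then $0<|d_b|<1$, and $(b-d_b)/2$ is an affine root of non-zero height. If $|b|>|d_b|$, then $(d_b,(b-d_b)/2)$ is a splitting of $b$ in $\Sigma$.

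\begin{lm}\label{four}
For a pair $b,c$ of type {\rm IV}, the subgroups $x_b(R)$ and $x_c(R)$ of $H$ commute.
\end{lm}
\begin{proof}
Let $\Phi=\mathsf C_n$ or $\mathsf F_4$. We work in $\mathsf C_3$ with $\bar b=2\eps_1$ and $\bar c=2\eps_2$. The number $|b|+|c|$ is a positive integer. If it equals $1$, then the coefficients of $\delta$ in $b$ and $c$ have different parities, and $|d_b|+|d_c|=1$. So always $|b|+|c|\geq|d_b|+|d_c|$, and we may assume that $|b|>|d_b|$. Then~\eqref{split} expresses $x_b(s)$ through root elements with gradients $\pm2\eps_3$ and $\eps_1\pm\eps_3$, which all commute with $x_c(R)$.

Let $\Phi=\mathsf B_n$ and $\omega=\eps_1$. For $j\geq2$ let $\zeta_j$ be the least positive height of a root with gradient $\eps_1\pm\eps_j$. These numbers are distinct and less than $1/2$, and we may assume that $\zeta_2$ is the smallest. Let $\bar b,\bar c$ be $\eps_1\pm\eps_j$.

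If $j\geq3$, take $d$ with gradient $\eps_1\pm\eps_2$ and height $\zeta_2$. The roots $b'=b-d$ and $c'=c-d$ lie in $\Sigma$, and $x_{b'}(R)$ commutes with $x_{c'}(R)$. Conjugating by $x_d(1)$, we see that $x_{b'}(s)x_b(\pm s)$ commutes with $x_{c'}(s')x_c(\pm s')$. The commutators $[x_{b'},x_c]$ and $[x_b,x_{c'}]$ lie in $x_{b+c-d}(R)$, which commutes with all four factors. Hence $[x_b(s),x_c(s')]\in x_{b+c-d}(R)$. Its matrix is trivial, so it is trivial.

If $j=2$, we may assume that $|b|>1/2$. Then $b$ has a splitting $(b_1,b_2)$ in $\Sigma$ with $\bar b_1=\eps_1\pm\eps_3$ and $|b_1|=\zeta_3$. Conjugation by $x_c(s')$ fixes $x_{b_1}(s)$ and multiplies $x_{b_2}(1)$ by an element of $x_{b_2+c}(R)$. This element commutes with $x_{b_2}(1)$, and with $x_{b_1}(s)$ by the case $j=3$. So the commutator~\eqref{split} is fixed.
\end{proof}

Call a pair \emph{principal} if it has type II when $\Phi=\mathsf C_n$ and $\omega$ is long, type V when $\Phi=\mathsf B_n$ and $\omega$ is short, and type I in all other cases. Since the rank is at least $3$, principal pairs occupy at least two planes. Each of these planes contains a principal pair with any given sum $a$: take $0<|b|<1$ and $c=a-b$.

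\begin{lm}\label{principal}
For each $a$ there is a homomorphism $z_a\colon R\to H$ such that $y(b,c;s,s')=z_a(\pm ss')$ for all principal pairs with $b+c=a$. The elements $z_a(s)$ act correctly on all roots.
\end{lm}
\begin{proof}
Take principal pairs $(b,c)$ and $(b',c')$ with sum $a$ in different planes $\Pi$ and $\Pi'$. These planes span a subsystem $\mathsf A_3$, $\mathsf B_3$ or $\mathsf C_3$. After possibly interchanging $b'$ and $c'$ in type I, the difference $d=b-b'=c'-c$ is a root, and in suitable coordinates we are in one of the following cases:
$$
\begin{array}{lll}
\text{type}&(\bar b',\ \bar d,\ \bar c)&\Theta\\ \hline
\text{I in }\mathsf A_3&(\eps_1-\eps_2,\ \eps_2-\eps_3,\ \eps_3-\eps_4)&b',\ b\\
\text{I in }\mathsf C_3&(\eps_1-\eps_3,\ 2\eps_3,\ \eps_2-\eps_3)&b',\ b,\ 2b'+d\\
\text{II}&(\eps_1+\eps_3,\ \eps_2-\eps_3,\ \eps_1-\eps_2)&b',\ b\\
\text{V}&(\eps_1-\eps_2,\ \eps_2-\eps_3,\ \eps_3)&b',\ b,\ b+2c,\ b'+2c'.
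\end{array}
$$
The first row includes the long roots of $\mathsf B_3$. Interchanging the two pairs if necessary, we assume that $|d|>0$. Let $E\leq H$ be generated by the root subgroups of the set $\Theta$ in the last column. By Lemma~\ref{four} we have $E=\St_\Theta(R)$. We claim that
\begin{equation}\label{move}
y(b,c;\pm su,s')=y(b',c';s,\pm us')\quad\text{for all }s,u,s'\in R.
\end{equation}

Denote the two sides by $y$ and $y'$, and compute $v=\up{x_c(s')x_d(u)}x_{b'}(s)$ in two ways. First, $\up{x_d(u)}x_{b'}(s)$ is $x_{b'}(s)x_b(\pm su)$, times an element of $x_{2b'+d}(R)$ in the second row. The element $x_c(s')$ commutes with all these factors except $x_b(\pm su)$, so $v\in EyE$. Second,
$$x_c(s')x_d(u)=g\,x_{c'}(\pm us')\,x_c(s'),$$
where $g$ is a product of elements of $x_d(R)$ and, if $d+2c$ is a root, of $x_{d+2c}(R)$. This $g$ normalises $E$; in the second row this uses Lemma~\ref{four}. It commutes with $y'$ by Lemma~\ref{outside}. So $v\in Ey'E$.

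Thus $y=e_1e_2y'e_3$ with $e_i\in E$, where $e_1$ is a product of root elements with gradients outside $\Pi$, and $e_2$ of those with gradients in $\Pi$. All gradients of $\Theta$ make acute angles with $\omega$. By Lemma~\ref{outside}, $y$ commutes with $e_1$ and $y'$ commutes with $e_2$. Hence ${y'}\inv y\in E$. The matrix of this element lies in $x_a(R)$, so it is trivial, and~\eqref{move} is proved.

Taking $s=\pm1$ and then $s'=\pm1$ in~\eqref{move}, we see that $y(b,c;s,s')$ and $y(b',c';s,s')$ depend only on $ss'$. The two resulting functions agree up to the sign of the argument, and their values act correctly on all roots by Lemma~\ref{outside}. This applies to every principal pair $(b,c)$. Conjugating S1 for $b$ by $x_c(1)$ shows that these functions are additive, since $x_b(R)$, the factors $\xi$ and the elements $y$ commute. In type I the definition gives $y(c,b;s',s)=y(b,c;-s,-s')\inv$, so interchanging $b'$ and $c'$ only changes a sign. Finally, two pairs in the same plane are compared through a pair in another plane.
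\end{proof}

If the principal type is I or V, then $z_a(s)$ has matrix $x_a(\pm s)$, and we define $x_a(s)=z_a(\pm s)$ accordingly. In type II the matrix is $x_a(\pm2s)$, and one more step is needed.

\begin{lm}\label{symplectic}
Let $\Phi=\mathsf C_n$ and let $\omega$ be long. For each $a$ there is a subgroup of $H$ which maps isomorphically onto the matrix group $x_a(R)$, acts correctly on all roots, and contains $z_a(R)$ and all $y(b,c;s,s')$ of type {\rm III} with $2b+c=a$.
\end{lm}
\begin{proof}
Let $\omega=2\eps_1$. Each plane $\langle\eps_1,\eps_j\rangle$ contains a pair of type III with $2b+c=a$, since we can choose $0<|b|<1/2$. Take two such pairs $(b,c)$ and $(b',c')$ in different planes, ordered so that $d=b-b'\in\Sigma$. We may assume that $\bar b=\eps_1+\eps_2$ and $\bar b'=\eps_1+\eps_3$. Then $c'=c+2d$ and
$$x_c(s')x_d(u)=g\,x_{c'}(\pm u^2s')\,x_c(s'),\qquad g=x_d(u)x_{c+d}(\pm us').$$
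Computing $\up{x_c(s')x_d(u)}x_{b'}(s)$ in two ways, we get
\begin{multline*}
x_{b'}(s)\,x_b(\pm su)\,x_{b+c}(\pm sus')\,y(b,c;\pm su,s')\\
=\up g\big(x_{b'}(s)\,x_{b'+c'}(\pm su^2s')\big)\,y(b',c';s,\pm u^2s').
\end{multline*}
The conjugation by $g$ involves only non-critical pairs. Apart from the elements $y$, both sides are words in $x_{b'}$, $x_b$, $x_{b+c}$, $x_{b'+c'}$, whose arguments are integer multiples of $s$, $su$, $sus'$, $su^2s'$ respectively. The only non-commuting pairs here are $(b',b'+c')$ and $(b,b+c)$, and they are principal. Collect the factors using Lemma~\ref{principal}, and compare matrices. We obtain
\begin{equation}\label{move2}
y(b,c;\pm su,s')=z_a(ms^2u^2s')\,y(b',c';s,\pm u^2s'),
\end{equation}
where the integer $m$ depends only on the roots.

By Lemmas~\ref{outside} and~\ref{principal}, the elements $y$ of both pairs act correctly on all roots. Put $Y(r)=y(b,c;1,r)$. Taking $s=\pm1$ in~\eqref{move2} gives $y(b,c;u,s')=Y(u^2s')$. Conjugating $x_b(1)$ by the two sides of S1 for $c$ shows that $Y$ is additive. The matrix of $Y(r)$ is $x_a(\pm r)$. Conjugating $x_b(2)=x_b(1)^2$ by $x_c(r)$ gives
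$$x_b(2)\,x_{b+c}(\pm2r)\,Y(4r)=\big(x_b(1)\,x_{b+c}(\pm r)\big)^2\,Y(2r),$$
so that $Y(2r)=z_a(\pm r)$. Thus $z_a(R)$ and the elements $y(b,c;s,s')$ generate the group $Y(R)$. By~\eqref{move2}, the same group is generated by $z_a(R)$ and the elements $y(b',c';s,s')$. So it is the same for all pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We now have, in all cases, elements $x_a(s)\in H$ which satisfy S1, act correctly on all roots, and map to the generators $x_a(s)$ of $\St_\Sigma(R)$. Relation S2 holds for all critical pairs, except possibly for types II and III in $\mathsf B_n$ and $\mathsf F_4$, and for type V in $\mathsf C_n$ and $\mathsf F_4$. We treat these in the order II, III, V.

Embed the plane $\Pi$ of such a pair into a subsystem $\mathsf B_3$ in types II and III, and into $\mathsf C_3$ in type V, with $\omega=\eps_1+\eps_2$. All critical pairs of this subsystem outside $\Pi$ have type I. We claim that $b$ or $c$ has a splitting in $\Sigma$ whose gradients lie in this subsystem and outside $\Pi$. In $\mathsf B_3$, choose $d$ with $\bar d=\pm\eps_3$ and $0<|d|<1/2$.
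\begin{itemize}
\item[II.] We may assume that $|b|\geq1/2$. Then $(b-d,d)$ splits $b$.
\item[III.] Here $2b+c=a$. If $|b|>|d|$, then $(b-d,d)$ splits $b$. Otherwise $(d-b,\,a-b-d)$ splits $c$, and both heights are positive.
\item[V.] Here $b+c=a$. If $|b|>|d_b|$, then $(d_b,(b-d_b)/2)$ splits $b$. Otherwise $((d_b-b)/2,\,a-(b+d_b)/2)$ splits $c$, and both heights are positive.
\end{itemize}

Rename the two roots so that $b$ has the splitting $(b_1,b_2)$. Let $\Theta$ be the set of roots other than $c$ which are non-negative integer combinations of $b_1$, $b_2$ and $c$. It is unipotent, and its roots have distinct gradients. A critical pair in $\Theta$ either has type I or lies in $\Pi$. In the latter case it has type II and our pair has type III, or it has type IV and our pair has type V. So all relations of $\St_\Theta(R)$ are already known in $H$, and this group embeds into $H$.

The root $c$ forms non-critical pairs with the roots $b_1$, $b_2$ and $e$ of~\eqref{split}. Thus conjugation by $x_c(s')$ acts on the corresponding root elements as its matrix does, with values in $\St_\Theta(R)$. By~\eqref{split} the same is true for $x_b(s)$. This is S2 for the pair $b,c$.

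Finally, root elements with the same gradient $\omega$ commute by Lemmas~\ref{transv} and~\ref{parallel}. So all relations of $\St_\Sigma(R)$ hold in $H$, which proves~\eqref{iso}.
\end{proof}

\end{document}
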